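\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\demo}{\noindent{\sc Proof. }}
\def\qed{\hspace*{\fill} $\square$}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\cre}{{\rm Cr}}
\newcommand{\pgl}{{\rm PGL}}
\newcommand{\jon}{{\rm J}_o(1;\PP^n)}
\newcommand{\pr}{{\rm pr}}
\newcommand{\tor}{\dashrightarrow}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\sc Splitting vector bundles by de Jonqui\`eres maps}
\footnotetext{2020 {\it Mathematics Subject Classification}: 13C14, 13D02, 14E05, 14E07, 14F06, 14J60.}
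\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Grothendieck's splitting theorem holds on $\PP^n$, for every $n$, up to a Cremona transformation.
Over any infinite field, every reflexive sheaf on $\PP^n$ becomes a direct sum of line bundles after pull-back by one linear map and one triangular de Jonqui\`eres map.
The analogous statement holds for principal bundles under split reductive groups.
As a consequence, every finitely generated graded module acquires projective dimension at most two under a suitable Cremona substitution, and every rational variety, in any projective embedding, has a birational parametrization of Hilbert--Burch type.
We also show that, for each $m$, the Cremona group is generated by maps whose base ideals have Cohen--Macaulay powers up to the $m$th.
\end{abstract}

\section*{Introduction}

Let $k$ be an infinite field of any characteristic, let $R=k[x_0,\ldots,x_n]$, and let $\cre(\PP^n)$ be the group of birational self-maps of $\PP^n=\PP^n_k$.
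For $n=1$, every vector bundle is a direct sum of line bundles (\cite{Gr}).
Accordingly, the syzygies of a set of binary forms are free, and every parametrization of a rational curve is given by the maximal minors of a matrix of forms.

None of this remains true for $n\geq 2$.
By Horrocks' criterion (\cite{Ho}), a bundle splits only when all its intermediate cohomology vanishes.
Suitable blow-ups produce a filtration with line bundle quotients (\cite{Sc}, \cite{Kl}).
They never produce a splitting, because pull-back by a birational morphism of smooth projective varieties does not change the endomorphisms of a bundle.
On the algebraic side, the syzygies of a surface parametrization become free after dehomogenizing (\cite{CCL}), but the graded syzygy module is rarely free.
A basis of the latter is known as a strong $\mu$-basis (see \cite{Cox}).

The same difficulty appears in the theory of Cremona maps.
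A map whose base ideal is perfect of codimension $2$ is called {\em determinantal}, or of {\em Hilbert--Burch type} (see \cite{GP}, \cite{BC}).
Nonlinear plane Cremona maps of degree at most $4$ are of this type, and there are counterexamples in degree $5$ (\cite{HS}).

Pan and Simis (\cite{PS}) studied the group $\jon$ of {\em de Jonqui\`eres maps}, those which permute the lines through a point $o$.
It fits in a split exact sequence
\begin{equation}\label{seq}
1\lar \pgl(2,k(\PP^{n-1}))\lar \jon\stackrel{\rho}{\lar}\cre(\PP^{n-1})\lar 1.
\end{equation}
For $n=3$ they found generators of this group of two homological kinds, one of them being the Hilbert--Burch type.
They drew attention to three open matters: whether linear and de Jonqui\`eres maps generate $\cre(\PP^n)$, what else might generate it, and which Cremona maps have a perfect base ideal.
Blanc, Lamy and Zimmermann (\cite{BLZ}) answered the first question in the negative for $n\geq 3$ and $k\subset\mathbb C$.

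Here we show that de Jonqui\`eres maps nevertheless suffice to restore, in every dimension, the homological behavior of the projective line.
Call a Cremona map {\em triangular} if, in affine coordinates, it replaces each $x_i$ by a M\"obius transform of $x_i$ with coefficients in $k(x_1,\ldots,x_{i-1})$.
In each of the following situations there is a map $g$, the composite of a linear map and a triangular map, with the stated effect.

\medskip

$\bullet$ If $E$ is a reflexive sheaf on $\PP^n$, the reflexive pull-back of $E$ by $g$ is a direct sum of line bundles (Theorem~\ref{main}).

\smallskip

$\bullet$ If $M$ is a finitely generated graded $R$-module, substituting the forms of $g$ into a presentation of $M$ gives a module of projective dimension at most $2$ (Theorem~\ref{pd}).

\smallskip

$\bullet$ If $f:\PP^n\tor\PP^N$ is a nonconstant rational map and $m\geq 1$, the first $m$ powers of the base ideal of $f\circ g$ are perfect of codimension $2$ (Theorem~\ref{HB}).

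\medskip

The first statement is the main theorem, and the other two follow from it.
It applies, for instance, to stable bundles of any rank and Chern classes.
The third statement leaves the image of $f$ unchanged. In particular, every rational surface in $\PP^3$ has a birational parametrization with a strong $\mu$-basis.

The proof follows the sequence (\ref{seq}).
An element of the kernel turns a given bundle into a sum of twists of bundles coming from $\PP^{n-1}$, and the quotient then allows an induction.
There are two obstacles in the first step: the jumping lines through $o$, and the extensions between the pieces of the Harder--Narasimhan filtration on the generic line.
We remove both with one M\"obius map, which contracts some cones with vertex $o$ into a first section and other cones into a second section.

The analysis of a bundle through its restriction to the generic fiber of a ruling is classical (see \cite{Br}).
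Approximation by unipotent elements at auxiliary places of a projective line is familiar from work on the Grothendieck--Serre conjecture (see \cite{FP}).
In those arguments the bundle is modified and the space is fixed. Here the space is modified.

There are three sections.
The first sets up pull-backs by birational maps and recalls the Grothendieck--Harder theorem.
We work with a split reductive structure group, which makes the induction easier to state.

The second section proves a descent theorem on an arbitrary ruled variety and deduces the splitting theorem.
It also shows that, among complex surfaces, the splitting property characterizes the rational ones.
We do not know whether it does so in higher dimension.

The third section treats modules, base ideals and finite covers.
We prove there that every Cremona map is a quotient of two maps whose base ideals have perfect powers up to any prescribed order.
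This describes a set of generators of $\cre(\PP^n)$ by a homological condition.
It does not give a list of generators by explicit formulas, and that classical problem is not solved here.

\section{Bundles and maps of de Jonqui\`eres type}

In the first two sections, a {\em variety} is an integral normal projective $k$-scheme.
An open subset is {\em big} if its complement has codimension at least $2$.
For a prime divisor $\Gamma$ we write $\eta_\Gamma$, $\calo_\Gamma$ and $v_\Gamma$ for its generic point, the local ring at that point, and the corresponding valuation.

Let $g:X'\tor X$ be a birational map of varieties.
Its domain of definition is big, and inverse images $g^{-1}(U)$ are always taken inside that domain.
For a prime divisor $\Gamma\subset X'$, either $g$ is a local isomorphism at $\eta_\Gamma$, or $g(\eta_\Gamma)$ has codimension at least $2$.
In the second case $g$ {\em contracts} $\Gamma$.
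Only finitely many prime divisors are contracted.

\begin{Definition}\rm
Let $U\subset X$ be a dense open set.
The map $g$ is {\em centered in} $U$ if $g(\eta_\Gamma)\in U$ for every prime divisor $\Gamma$ contracted by $g$.
\end{Definition}

\begin{Lemma}\label{centered}
Let $g:X'\tor X$ be birational and let $U\subset X$ be a dense open set.
\begin{enumerate}
\item[{\rm (i)}] If $g$ is centered in $U$ and $U$ is big, then $g^{-1}(U)$ is big.
\item[{\rm (ii)}] If $g$ is centered in $U$ and $g':X''\tor X'$ is centered in $g^{-1}(U)$, then $gg'$ is centered in $U$.
\item[{\rm (iii)}] If $X$ is a product of projective spaces, then $\alpha g$ is centered in $U$ for some product $\alpha$ of linear automorphisms of the factors.
\end{enumerate}
\end{Lemma}
\demo
(i) Every point of codimension $1$ is mapped either to a point of codimension $1$, which lies in $U$, or into $U$ by hypothesis.

(ii) Let $\Gamma$ be contracted by $gg'$.
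If $g'$ contracts $\Gamma$, then $g'(\eta_\Gamma)\in g^{-1}(U)$.
Otherwise $g'(\eta_\Gamma)$ is the generic point of a divisor contracted by $g$.

(iii) Let $Z_1,\ldots,Z_t$ be the closures of the images of the contracted divisors.
The product of the projective linear groups acts transitively on $X$, so the conditions $\alpha(Z_i)\cap U\neq\emptyset$ define a dense open subset of this group.
That subset has a $k$-point because $k$ is infinite.
\qed

\medskip

From now on $G$ is a split connected reductive $k$-group, with a split maximal torus $T$.
The main case is $G={\rm GL}_r$, with $T$ the diagonal matrices.

\begin{Definition}\rm
A {\em $G$-bundle} on a variety $X$ is a Zariski locally trivial right $G$-torsor $P$ over a big open set $W\subset X$.
We write $P\simeq P'$ if two bundles are isomorphic over some big open set.
We say that $P$ is {\em induced} by an $H$-bundle $Q$, where $H\subset G$, if $P\simeq Q\times^H G$.
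The bundle is {\em split} if it is induced by a $T$-bundle.
\end{Definition}

If $g:X'\tor X$ is centered in $W$, then $g^*P$ is a torsor over the big open set $g^{-1}(W)$, hence a $G$-bundle on $X'$.

Up to $\simeq$, the ${\rm GL}_r$-bundles are the reflexive sheaves of rank $r$.
If $E$ is such a sheaf and $g$ is centered in the locus where $E$ is locally free, then $g^*E$ will always denote the reflexive extension of the pull-back to all of $X'$.
On $\PP^n$, a reflexive sheaf is split exactly when it is isomorphic to some $\bigoplus_i\calo(a_i)$.

A bundle is determined by its behavior along prime divisors, in the following sense.

\begin{Lemma}\label{gluing}
Let $H\subset G$ be a split connected reductive subgroup.
For each prime divisor $\Gamma$ of $X$ let $h_\Gamma\in H(k(X))$, with $h_\Gamma=1$ for all but finitely many $\Gamma$.
\begin{enumerate}
\item[{\rm (i)}] There are an $H$-bundle $Q$ and a rational section $q$ of $Q$ such that $qh_\Gamma$ is regular at $\eta_\Gamma$ for every $\Gamma$.
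\item[{\rm (ii)}] Let $(Q,q)$ be any such pair. If a $G$-bundle $P$ has a rational section $s$ such that $sh_\Gamma$ is regular at $\eta_\Gamma$ for every $\Gamma$, then $P$ is induced by $Q$.
\end{enumerate}
\end{Lemma}
\demo
(i) Let $\Gamma_1,\ldots,\Gamma_t$ be the divisors with $h_\Gamma\neq 1$ and let $W_0$ be the complement of their union.
Put $h_0=1$ and $h_i=h_{\Gamma_i}$.
Choose an open neighborhood $W_i$ of $\eta_{\Gamma_i}$ which misses the other $\Gamma_j$ and is such that $h_i$ is regular on $W_i\setminus\Gamma_i$.
Glue the trivial torsors on the $W_i$ by means of the transition functions $h_i^{-1}h_j$.
The union of the $W_i$ is big, and the unit section over $W_0$ is the required $q$.

(ii) Consider the isomorphism of generic fibers from $Q\times^HG$ to $P$ which sends $q$ to $s$.
At each $\eta_\Gamma$ it sends the regular section $qh_\Gamma$ to the regular section $sh_\Gamma$.
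It therefore extends to an isomorphism over a big open set.
\qed

\medskip

We now fix notation for de Jonqui\`eres maps.
Let $n\geq 2$ and $o=(0:\cdots:0:1)$, and consider the birational map
\begin{equation}\label{iota}
\begin{gathered}
\iota:\PP^{n-1}\times\PP^1\tor\PP^n,\\
\bigl((x_0:\cdots:x_{n-1}),(z_0:z_1)\bigr)\mapsto(z_0x_0:\cdots:z_0x_{n-1}:z_1x_0).
\end{gathered}
\end{equation}
It carries the fibers of the first projection to the lines through $o$.
It contracts exactly two divisors: $\{z_0=0\}$ to the point $o$, and $\{x_0=0\}$ to the subspace $\{x_0=x_n=0\}$.
Conjugation by $\iota$ identifies $\jon$ with the group of birational maps of $\PP^{n-1}\times\PP^1$ which permute the fibers.
The homomorphism $\rho$ of (\ref{seq}) records the action on the base.

Triangular maps can be defined recursively.
Every element of $\cre(\PP^1)$ is triangular, and for $n\geq 2$ a map $\tau\in\jon$ is triangular if $\rho(\tau)$ is.

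We shall use the following theorem of Grothendieck and Harder (\cite{Gr}, \cite[Satz 3.4]{Ha}; a proof over any field is also given in \cite[Theorem 0.1]{MT}).

\begin{Theorem}\label{GH}
Let $F$ be a field containing $k$.
Every Zariski locally trivial $G$-torsor on $\PP^1_F$ is induced by a $T$-torsor.
Equivalently, if $z$ is the affine coordinate, there are a section $s$ over $\mathbb A^1_F$ and a cocharacter $\lambda:\mathbb G_m\to T$ such that $s\lambda(z)$ is regular at $z=\infty$.
\end{Theorem}

Given $\lambda$, let $L$ be its centralizer in $G$.
This is again a split connected reductive group with maximal torus $T$.
Let $N$ be the unipotent group generated by the root groups $e_\alpha:\mathbb G_a\to G$ with $\langle\alpha,\lambda\rangle\geq 1$.
We need three standard facts (see \cite[\S\S 14, 20, 21]{Bo}):
\begin{itemize}
\item The product of these root groups, in any fixed order, is an isomorphism from an affine space onto $N$.
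\item $\lambda(t)^{-1}e_\alpha(c)\lambda(t)=e_\alpha(t^{-\langle\alpha,\lambda\rangle}c)$.
\item $G/NL$ is projective, and $G\to G/NL$ is Zariski locally trivial.
\end{itemize}
By the third fact and the valuative criterion of properness, if $\calo\supset k$ is a discrete valuation ring with fraction field $F$, then
\begin{equation}\label{iwasawa}
G(F)=N(F)\,L(F)\,G(\calo).
\end{equation}
For $G={\rm GL}_r$, the cocharacter is the splitting type, $L$ consists of block diagonal matrices, and $N$ of block unitriangular matrices.

Since $\lambda$ is central in $L$, an $L$-bundle $Q$ can be twisted by a $\mathbb G_m$-bundle $\call$ through the homomorphism $L\times\mathbb G_m\to L$, $(l,t)\mapsto l\lambda(t)$.
We denote the result by $Q\otimes\lambda(\call)$.

\section{Splitting by de Jonqui\`eres maps}

We start with a continuity statement.
Write $F[z]_{(z)}$ for the ring of rational functions in $z$ which are regular at $z=0$.

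\begin{Lemma}\label{continuity}
Let $F\supset k$ be a field with a discrete valuation $v$, trivial on $k$.
Let $\theta\in G(F[z]_{(z)})$ satisfy $\theta(0)\in G(\calo_v)$.
There is an integer $m$ such that $\theta\in G(\calo_w)$ for every discrete valuation $w$ of $F(z)$ which extends $v$ and has $w(z)\geq m$.
\end{Lemma}
\demo
Embed $G$ as a closed subscheme of an affine space.
Each coordinate of $\theta$ can be written as $p/q$, where $p,q\in F[z]$, $q(0)=1$ and $p(0)\in\calo_v$.
If $w(z)$ is large enough, all nonconstant terms of $p$ and $q$ have positive value.
Then $w(q)=0$ and $w(p)\geq 0$.
\qed

\medskip

The next result is the main step. It holds over any base variety.

\begin{Theorem}\label{descent}
Let $B$ be a variety, let $X=B\times\PP^1$, and let $\pr:X\to B$ be the projection.
Let $P$ be a $G$-bundle on $X$, defined over $W$.
Let $U\subset W$ be a dense open set which meets $\Gamma\times\PP^1$ for every prime divisor $\Gamma$ of $B$.
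Then there is a map $\phi\in\pgl(2,k(B))\subset{\rm Bir}(X)$, centered in $U$, such that $\phi^*P$ is induced by
\[\pr^*Q\otimes\lambda(\call).\]
Here $\lambda$ is a cocharacter of $T$ with centralizer $L$, $Q$ is an $L$-bundle on $B$, and $\call$ is a $\mathbb G_m$-bundle on $X$ of degree one on the generic fiber.
\end{Theorem}

For a reflexive sheaf $E$, the conclusion reads $\phi^*E\simeq\bigoplus_a\pr^*E_a\otimes\calo_{\PP^1}(a)$, where the $E_a$ are reflexive sheaves on $B$.

\medskip

\demo
Put $F=k(B)$, so that $k(X)=F(z)$, and let $\eta$ be the generic point of $B$.
Throughout the proof $\Gamma$ denotes a prime divisor of $B$.
The prime divisors of $X$ are the {\em vertical} ones, $\Gamma\times\PP^1$, and the {\em horizontal} ones, which correspond to the closed points of $\PP^1_F$.
For $\xi\in B$ and $a\in k$, we write $(\xi,a)$ for the point $z=a$ of the fiber over $\xi$.
An open set which meets this fiber contains $(\xi,a)$ for all but finitely many $a\in k$.

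\smallskip

{\em Step 1: the generic fiber.}
Since $W$ is big, it contains $\PP^1_F$.
Theorem~\ref{GH} gives a rational section $s$ of $P$, regular on $\mathbb A^1_F$, and a cocharacter $\lambda$ such that $s\lambda(z)$ is regular at $z=\infty$.
This property is unaffected if $z$ is replaced by $(z-a)/b$ with $a\in k$ and $b\in k^*$.
Let $L$ and $N$ be the groups attached to $\lambda$.

Let $V\subset U$ be the dense open set of points of $U$ at which $s$ is regular.
Let $\Sigma$ be the finite set of those $\Gamma$ for which $\Gamma\times\PP^1$ misses $V$.
For each $\Gamma\in\Sigma$, the set $U$ contains the generic point of $\Gamma\times\PP^1$.
Choose an open neighborhood $U_\Gamma\subset U$ of that point over which $P$ has a section, and write this section as
\[s\delta_\Gamma,\qquad\delta_\Gamma\in G(F(z)).\]

\smallskip

{\em Step 2: the first section.}
After a translation of $z$ by an element of $k$, we may assume that
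\[(\eta,0)\in V\qquad\mbox{and}\qquad(\eta_\Gamma,0)\in U_\Gamma\ \mbox{ for all }\Gamma\in\Sigma.\]
Both $s$ and $s\delta_\Gamma$ are then regular at $(\eta,0)$, so $\delta_\Gamma\in G(F[z]_{(z)})$.
By (\ref{iwasawa}) there are $\nu_\Gamma\in N(F)$ and $l_\Gamma\in L(F)$ with
$\delta_\Gamma(0)\in\nu_\Gamma\,l_\Gamma\,G(\calo_\Gamma)$.

The set of $\nu\in N(F)$ satisfying
\begin{equation}\label{approx}
l_\Gamma^{-1}\,\nu^{-1}\,\delta_\Gamma(0)\in G(\calo_\Gamma)
\end{equation}
is open for the $v_\Gamma$-adic topology and contains $\nu_\Gamma$.
As $N$ is an affine space, weak approximation provides a single $\nu\in N(F)$ which satisfies (\ref{approx}) for all $\Gamma\in\Sigma$.
Write
\[\nu=\prod_{\langle\alpha,\lambda\rangle\geq 1}e_\alpha(c_\alpha),\qquad c_\alpha\in F.\]
For $\Gamma\notin\Sigma$ put $l_\Gamma=1$.

\smallskip

{\em Step 3: the second section.}
Let $\Sigma'$ be the finite set of those $\Gamma\notin\Sigma$ along which some $c_\alpha$ has a pole.
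For such a $\Gamma$, the fiber over $\eta_\Gamma$ meets $V$.
After multiplying $z$ by an element of $k^*$, which changes nothing in Step 2, we may assume that
\[(\eta,1)\in V\qquad\mbox{and}\qquad(\eta_\Gamma,1)\in V\ \mbox{ for all }\Gamma\in\Sigma'.\]
Keeping the order of the factors, define
\[u=\prod_{\langle\alpha,\lambda\rangle\geq 1}e_\alpha\bigl((1-z)c_\alpha\bigr)\in N(F[z]).\]
Thus $u(0)=\nu$ and $u(1)=1$.
For $\Gamma\in\Sigma$ put $\theta_\Gamma=l_\Gamma^{-1}u^{-1}\delta_\Gamma\in G(F[z]_{(z)})$.
By (\ref{approx}) we have $\theta_\Gamma(0)\in G(\calo_\Gamma)$.

Choose $m\geq 1$ large enough for the conclusion of Lemma~\ref{continuity} to hold for every pair $(\theta_\Gamma,v_\Gamma)$ with $\Gamma\in\Sigma$.
Require also that $m+v_\Gamma(c_\alpha)\geq 0$ for all $\alpha$ and all $\Gamma\in\Sigma'$.

\smallskip

{\em Step 4: the M\"obius map.}
Let $\Sigma''$ be the set of those $\Gamma\notin\Sigma\cup\Sigma'$ for which at least one of $(\eta_\Gamma,0)$ and $(\eta_\Gamma,1)$ lies outside $V$.
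This set is finite, since $V$ meets both $B\times\{0\}$ and $B\times\{1\}$.
By weak approximation there is $h\in F^*$ with
\[v_\Gamma(h)=m\ \ (\Gamma\in\Sigma),\qquad v_\Gamma(h)=-m\ \ (\Gamma\in\Sigma'),\qquad v_\Gamma(h)=0\ \ (\Gamma\in\Sigma'').\]
Let $X'$ be a second copy of $B\times\PP^1$, with fiber coordinate $y$.
Define $\phi:X'\tor X$ over $B$ by
\[z=\frac{hy}{1+hy},\qquad\mbox{so that}\qquad 1-z=\frac{1}{1+hy}.\]
We use $\phi$ to identify the function fields and the generic fibers of $X'$ and $X$.
No horizontal divisor is contracted.

Let $w_\Gamma$ be the valuation of the vertical divisor $\Gamma\times\PP^1$ of $X'$.
It extends $v_\Gamma$, and $y$ is a unit whose residue is transcendental over the residue field of $\calo_\Gamma$.
Hence $w_\Gamma(1+hy)=\min\{0,v_\Gamma(h)\}$, and both $z$ and $1-z$ lie in $\calo_{w_\Gamma}$.
Let $p_\Gamma\in X$ be the image under $\phi$ of the generic point of this divisor.
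There are three cases:
\begin{itemize}
\item If $v_\Gamma(h)=0$, then $p_\Gamma$ is the generic point of $\Gamma\times\PP^1$.
\item If $v_\Gamma(h)>0$, then $w_\Gamma(z)=v_\Gamma(h)$ and $p_\Gamma=(\eta_\Gamma,0)$.
\item If $v_\Gamma(h)<0$, then $w_\Gamma(1-z)=-v_\Gamma(h)$ and $p_\Gamma=(\eta_\Gamma,1)$.
\end{itemize}
By the choice of $h$ and of the two sections, it follows that
\begin{equation}\label{centers}
p_\Gamma\in U_\Gamma\ \mbox{ if }\Gamma\in\Sigma,\qquad p_\Gamma\in V\ \mbox{ if }\Gamma\notin\Sigma.
\end{equation}
In particular, $\phi$ is centered in $U$.

\smallskip

{\em Step 5: the pull-back.}
We examine the rational section $su$ of $\phi^*P$ along each prime divisor of $X'$.
Let $D\subset X'$ be the horizontal divisor given by $z=\infty$.

(a) Along a horizontal divisor other than $D$, both $s$ and $u$ are regular. So is $su$.

(b) The element
\[\lambda(z)^{-1}u\,\lambda(z)=\prod e_\alpha\bigl(z^{-\langle\alpha,\lambda\rangle}(1-z)c_\alpha\bigr)\]
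is regular at $z=\infty$, because $\langle\alpha,\lambda\rangle\geq 1$ in every factor.
Since $s\lambda(z)$ is regular along $D$, so is $su\,\lambda(z)$.

(c) Let $\Gamma\notin\Sigma$.
By (\ref{centers}), the section $s$ is regular at $w_\Gamma$.
If $\Gamma\notin\Sigma'$, then all $c_\alpha$ lie in $\calo_\Gamma$.
If $\Gamma\in\Sigma'$, then $w_\Gamma((1-z)c_\alpha)=m+v_\Gamma(c_\alpha)\geq 0$.
In both cases $u\in G(\calo_{w_\Gamma})$, so $su=su\,l_\Gamma$ is regular at $w_\Gamma$.

(d) Let $\Gamma\in\Sigma$.
By (\ref{centers}), the section $s\delta_\Gamma$ is regular at $w_\Gamma$.
Since $w_\Gamma(z)=m$, we have $\theta_\Gamma\in G(\calo_{w_\Gamma})$.
Hence $su\,l_\Gamma=s\delta_\Gamma\theta_\Gamma^{-1}$ is regular at $w_\Gamma$.

\smallskip

Let $Q$ be the $L$-bundle on $B$ which Lemma~\ref{gluing}~(i) attaches to the family $(l_\Gamma)$.
Let $\call$ be the $\mathbb G_m$-bundle on $X'$ attached to the family equal to $z$ at $D$ and to $1$ elsewhere; it corresponds to $\calo(D)$.
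The natural rational section of $\pr^*Q\otimes\lambda(\call)$ becomes regular along $\Gamma\times\PP^1$ after multiplication by $l_\Gamma$, and along $D$ after multiplication by $\lambda(z)$.
It is regular along the other horizontal divisors.
By (a)--(d), the section $su$ has the same behavior.
Lemma~\ref{gluing}~(ii) completes the proof.
\qed

\medskip

We can now prove the splitting theorem.

\begin{Theorem}\label{main}
Let $n\geq 1$, let $P$ be a $G$-bundle on $\PP^n$ defined over $W$, and let $U\subset W$ be any dense open set.
There are $A\in\pgl(n+1,k)$ and a triangular map $\tau\in\cre(\PP^n)$ such that $g=A\tau$ is centered in $U$ and $g^*P$ is split.

In particular, if $E$ is a reflexive sheaf on $\PP^n$ which is locally free on $U$, then for some such $g$ one has
\[g^*E\simeq\calo(a_1)\oplus\cdots\oplus\calo(a_r).\]
\end{Theorem}
\demo
We argue by induction on $n$, for all groups $G$ at once.
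For $n=1$, Theorem~\ref{GH} applies with $g$ the identity.
Let $n\geq 2$, and put $B=\PP^{n-1}$ and $X=B\times\PP^1$.
We construct four maps
\[\PP^n\stackrel{\phi_4}{\tor}X\stackrel{\phi_3}{\tor}X\stackrel{\phi_2}{\tor}X\stackrel{\phi_1}{\tor}\PP^n.\]

By Lemma~\ref{centered}~(iii) there is $A_0\in\pgl(n+1,k)$ such that $\phi_1=A_0\iota$ is centered in $U$.
We claim that $U_1=\phi_1^{-1}(U)$ meets every vertical divisor.
This holds for $\{x_0=0\}$ because that divisor is contracted.
Since $\{z_0=0\}$ is also contracted, we have $A_0(o)\in U$.
By (\ref{iota}), the set $U_1$ then contains $\{z_0=0,\ x_0\neq 0\}$, which meets all the other vertical divisors.

Apply Theorem~\ref{descent} to $\phi_1^*P$ and $U_1$.
We obtain $\phi_2\in\pgl(2,k(B))$, centered in $U_1$, and a big open set $W_2$ over which $\phi_2^*\phi_1^*P$ is induced by $\pr^*Q\otimes\lambda(\call)$.
Put $U_2=\phi_2^{-1}(U_1)\cap W_2$.
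Then $\pr(U_2)$ is a dense open subset of $B$ over which the $L$-bundle $Q$ is defined.

By the inductive hypothesis for the group $L$, there is a map $\beta=A_1\tau_1\in\cre(B)$, with $A_1$ linear and $\tau_1$ triangular, which is centered in $\pr(U_2)$ and for which $\beta^*Q$ is split.
Put $\phi_3=\beta\times{\rm id}$.
The divisors contracted by $\phi_3$ are the $\Gamma\times\PP^1$ with $\Gamma$ contracted by $\beta$.
The generic point of such a divisor is sent to the generic point of the fiber over $\beta(\eta_\Gamma)\in\pr(U_2)$, and this point lies in $U_2$.
So $\phi_3$ is centered in $U_2$.

It follows that $(\phi_1\phi_2\phi_3)^*P$ is induced by $\pr^*\beta^*Q\otimes\lambda(\phi_3^*\call)$.
As $\beta^*Q$ is split and $\lambda$ has values in $T$, this bundle is induced by a $T$-torsor over a big open set $W_3$.

By Lemma~\ref{centered}~(iii) there are linear maps $A_2$ of $B$ and $A_3$ of $\PP^1$ such that $\phi_4=(A_2\times A_3)\,\iota^{-1}$ is centered in $\phi_3^{-1}(U_2)\cap W_3$.
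By Lemma~\ref{centered}~(ii), the map $g'=\phi_1\phi_2\phi_3\phi_4$ is centered in $U$.
The reduction to $T$ pulls back to the big open set $\phi_4^{-1}(W_3)$, so ${g'}^*P$ is split.

It remains to put the map in the stated form.
We have $g'=A_0j$, where $j\in\jon$ and $\rho(j)=A_1\tau_1A_2$.
Lift $A_1$ and $A_2$ to linear maps $\widetilde A_1$ and $\widetilde A_2$ of $\PP^n$ fixing $o$.
Then $\tau=\widetilde A_1^{-1}j\widetilde A_2^{-1}$ satisfies $\rho(\tau)=\tau_1$, so it is triangular.
The map $g=g'\widetilde A_2^{-1}=(A_0\widetilde A_1)\tau$ differs from $g'$ by an automorphism of the source, and so it has the required properties.
\qed

\medskip

By applying the theorem to a product of groups, one sees that a single $g$ splits any finite collection of bundles.
The theorem also passes to rational varieties, and for complex surfaces it has a converse.

\begin{Proposition}\label{surfaces}
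Let $X$ be a smooth variety of dimension $n$.
\begin{enumerate}
\item[{\rm (i)}] If $X$ is $k$-rational, then for every vector bundle $E$ on $X$ there is a birational map $g:\PP^n\tor X$ such that $g^*E$ is split.
\item[{\rm (ii)}] Let $k=\mathbb C$ and $n=2$. If $X$ is not rational, there is a vector bundle $E$ of rank $2$ on $X$ such that $g^*E$ is indecomposable for every birational map $g:Y\tor X$ with $Y$ smooth.
\end{enumerate}
\end{Proposition}
\demo
(i) Pull $E$ back by any birational map $\PP^n\tor X$, and apply Theorem~\ref{main} with $U$ the domain of that map.

(ii) If $X$ is ruled, let $p:X\to Z$ be the ruling, whose base is a curve of positive genus.
Otherwise let $p:X\to Z$ be the morphism to the unique minimal model.
In both cases $pg$ is a morphism for every $g$, and $(pg)_*\calo_Y=\calo_Z$.

There is an indecomposable bundle $E_0$ of rank $2$ on $Z$.
On the curve, take a nonsplit extension of $\calo_Z$ by itself.
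On the surface, take a stable bundle, which exists by \cite[Theorem 5.1.3]{HL}.
Put $E=p^*E_0$.
Then $g^*E=(pg)^*E_0$, and the projection formula gives ${\rm End}(g^*E)={\rm End}(E_0)$.
This algebra has no nontrivial idempotent.
\qed

\section{Base ideals of Hilbert--Burch type}

We now translate the splitting theorem into commutative algebra.
A rational map $f=(f_0:\cdots:f_N):\PP^n\tor\PP^N$ is always written with forms of the same degree and without common factor.
Its {\em base ideal} is $I_f=(f_0,\ldots,f_N)\subset R$.
If $f$ is nonconstant, this is a proper ideal of codimension at least $2$.

\subsection{The homology of a Cremona substitution}

Let $g=(g_0:\cdots:g_n)$ be a Cremona map.
For a finitely generated graded $R$-module $M$, write $M^g$ for its base change along the homomorphism $R\to R$, $x_i\mapsto g_i$.
If $\Phi$ is a homogeneous presentation matrix of $M$, then $\Phi(g_0,\ldots,g_n)$ is a homogeneous presentation matrix of $M^g$, with all shifts multiplied by $\deg g$.

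\begin{Theorem}\label{pd}
For every finitely generated graded $R$-module $M$ there is a Cremona map $g=A\tau$, with $A$ linear and $\tau$ triangular, such that $M^g$ has projective dimension at most $2$.
\end{Theorem}
\demo
View $\Phi$ as a map between direct sums of line bundles on $\PP^n$.
Its kernel $E$ is reflexive.
Let $U$ be a dense open set on which its cokernel is locally free.
Over $U$, the sheaf $E$ is locally free and its formation commutes with arbitrary base change.
Choose $g$ as in Theorem~\ref{main}, taking the identity if $E=0$.

Let $E'$ be the kernel of the sheaf map given by $\Phi(g_0,\ldots,g_n)$. It is also reflexive.
On the domain of $g$, this sheaf map is the pull-back of $\Phi$.
At the generic point of any prime divisor, $g$ either is a local isomorphism or maps into $U$.
In both cases the natural map $g^*E\to E'$ is an isomorphism at that point.
Hence $E'\simeq g^*E$ is a direct sum of line bundles.

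The kernel of $\Phi(g_0,\ldots,g_n)$ as a map of graded modules is $\bigoplus_tH^0(\PP^n,E'(t))$, which is therefore free.
\qed

\begin{Theorem}\label{HB}
Let $m\geq 1$, and let finitely many nonconstant rational maps from $\PP^n$ to projective spaces be given.
There is a Cremona map $g=A\tau$, with $A$ linear and $\tau$ triangular, such that for each given map $f:\PP^n\tor\PP^N$ the ideals
\[I_{fg},\ I_{fg}^2,\ \ldots,\ I_{fg}^m\]
are perfect of codimension $2$.
In particular, the syzygy module of the forms defining $fg$ is free, and these forms are the signed maximal minors of a homogeneous $(N+1)\times N$ matrix.
\end{Theorem}
\demo
Apply Theorem~\ref{pd} to the direct sum of the modules $R/I_f^j$, over the given maps $f$ and $1\leq j\leq m$.
Fix $f$, and let $q$ be the greatest common divisor of the forms $f_i(g_0,\ldots,g_n)$.
Then
\[(R/I_f^j)^g=R/q^jI_{fg}^j.\]
So the ideal $q^jI_{fg}^j$ has projective dimension at most $1$, and the same holds for the isomorphic module $I_{fg}^j$.
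As $I_{fg}^j$ is a proper ideal of codimension at least $2$, it is perfect of codimension $2$.
The last assertion is the Hilbert--Burch theorem (\cite[Theorem 20.15]{E}).
\qed

\begin{Corollary}
Let $Z\subset\PP^N$ be a $k$-rational closed subvariety of dimension $n\geq 1$, with arbitrary singularities.
Then $Z$ has a birational parametrization $\PP^n\tor Z$ by the maximal minors of a homogeneous $(N+1)\times N$ matrix, and these minors have no common factor.
\end{Corollary}
\demo
Apply Theorem~\ref{HB} to any birational parametrization of $Z$.
\qed

\subsection{Generators of the Cremona group}

For $m\geq 1$, let $\mathcal H_m\subset\cre(\PP^n)$ be the set of maps $f$ such that $I_f,\ldots,I_f^m$ are perfect of codimension $2$.
Thus $\mathcal H_1$ is the set of determinantal Cremona maps, and $\mathcal H_1\supset\mathcal H_2\supset\cdots$.

\begin{Theorem}\label{generation}
Let $m\geq 1$ and $f_1,\ldots,f_t\in\cre(\PP^n)$.
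There are $h_1,\ldots,h_t,g\in\mathcal H_m$ such that
\[f_i=h_i\,g^{-1}\qquad(1\leq i\leq t),\]
where $g$ is the composite of a linear map and a triangular map.
In particular, $\mathcal H_m$ generates $\cre(\PP^n)$.
\end{Theorem}
\demo
Apply Theorem~\ref{HB} to $f_1,\ldots,f_t$ and to the identity map, and put $h_i=f_ig$.
\qed

\medskip

This bears on the classification problem mentioned in \cite{PS}.
Every Cremona map lies in $\mathcal H_m$ after composition on the source with one linear map and one de Jonqui\`eres map.
A classification of $\mathcal H_m$, for any one value of $m$, would therefore describe all Cremona maps up to such compositions.

\subsection{Finite covers}

In characteristic zero there are polarized varieties whose section rings have no graded maximal Cohen--Macaulay module (\cite{An}).
The splitting theorem shows that any given reflexive sheaf yields such a module on a suitable birational model.

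\begin{Proposition}\label{covers}
Let $X$ be a normal projective variety, let $\pi:X\to\PP^n$ be a finite separable surjective morphism, and let $E$ be a reflexive sheaf on $X$.
There is a commutative diagram
\[\begin{array}{ccc}
X'&\stackrel{\tilde g}{\tor}&X\\[3pt]
{\scriptstyle\pi'}\downarrow\phantom{\scriptstyle\pi'}&&\phantom{\scriptstyle\pi}\downarrow{\scriptstyle\pi}\\[3pt]
\PP^n&\stackrel{g}{\tor}&\PP^n
\end{array}\]
with $X'$ normal, $\pi'$ finite, $\tilde g$ birational and $g=A\tau$ as above, such that $\pi'_*\calo_{X'}$ and $\pi'_*(\tilde g^*E)$ are direct sums of line bundles.
In particular, $\pi'$ is flat, and $\tilde g^*E$ is arithmetically Cohen--Macaulay for the polarization ${\pi'}^*\calo(1)$.
\end{Proposition}
\demo
Let $U\subset\PP^n$ be a dense open set over which $\pi$ is \'etale and $E$ is locally free.
The sheaves $\pi_*\calo_X$ and $\pi_*E$ are reflexive.
Choose $g$ centered in $U$ which splits both, and let $X'$ be the normalization of the source of $g$ in the field $k(X)$.
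The map $\tilde g$ is centered in $\pi^{-1}(U)$.

Let $\Gamma$ be a prime divisor of the source.
At $\eta_\Gamma$, either $g$ is a local isomorphism or it maps into the \'etale locus of $\pi$.
In both cases $X\times_{\PP^n}{\rm Spec}\,\calo_\Gamma$ is normal, finite and flat over $\calo_\Gamma$, with function field $k(X)$.
It therefore coincides with the part of $X'$ lying over ${\rm Spec}\,\calo_\Gamma$.

Finite direct images commute with base change.
So the reflexive sheaves $\pi'_*(\tilde g^*E)$ and $g^*(\pi_*E)$ agree in codimension one, and hence are isomorphic.
The same applies to $\calo_X$ in place of $E$.
Finally, $\bigoplus_tH^0(X',\tilde g^*E\otimes{\pi'}^*\calo(t))$ is free over $R$, so it is a maximal Cohen--Macaulay module over the section ring.
\qed

\subsection{Limiting cases}

We close with two examples.
The first shows that the generation statement for $m=1$ has an elementary explanation.

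\begin{Example}\rm
Let $n\geq 2$ and let $\sigma=(1/x_0:\cdots:1/x_n)$ be the standard involution.
For any $f\in\cre(\PP^n)$, a general linear change $A$ of the target makes the forms $F_0,\ldots,F_n$ defining $Af$ pairwise coprime.
Then $\sigma Af$ is given by the products $\prod_{j\neq i}F_j$, which have no common factor.
Up to sign, they are the maximal minors of
\[\begin{pmatrix}
F_0&&\\
&\ddots&\\
&&F_{n-1}\\
-F_n&\cdots&-F_n
\end{pmatrix}.\]
For $F_i=x_i$ this is the usual matrix of $\sigma$ (see \cite{GP}).
Thus $f=(A^{-1}\sigma)(\sigma Af)$ is a product of two elements of $\mathcal H_1$.
The same matrix shows that $\sigma^*(\Omega^1_{\PP^n}(1))\simeq\calo(-1)^{\oplus n}$, which is the simplest instance of Theorem~\ref{main}.
This device acts on the target of $f$, so it cannot be used to reparametrize a fixed subvariety as in Theorem~\ref{HB}.
\end{Example}

The second example shows that one cannot treat all powers at once.
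It rests on the inversion factor of a Cremona map, whose relation to symbolic powers is studied in \cite{CRS}.

\begin{Example}\rm
Let $n\geq 2$, and let $f\in\cre(\PP^n)$ have degree $d$ and inverse $(f'_0:\cdots:f'_n)$ of degree $d'$.
There is a nonzero form $C$ of degree $dd'-1$ such that
\[f'_i(f_0,\ldots,f_n)=x_iC\qquad(0\leq i\leq n).\]
Hence $(x_0,\ldots,x_n)C\subset I_f^{d'}$, while $C\notin I_f^{d'}$ for reasons of degree.
So $R/I_f^{d'}$ has depth zero and projective dimension $n+1>2$.
It follows that the inverse of any element of $\mathcal H_m$ has degree greater than $m$.
The sets $\mathcal H_m$ therefore have empty intersection, although each of them generates the Cremona group.
\end{Example}

\end{document}
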